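\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\quit}{\mathrm{quit}}
\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{From Mediation to Talk with a Deadline}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two privately informed players can replace a mediator with correlated cheap talk if their conversation may last arbitrarily long. This paper asks what they can do under a deadline. We consider finite Bayesian games that have a strict communication equilibrium and no payoff ties, and we prove an all-or-nothing result for players who take turns speaking. If each player's best responses are exactly the worst responses for the other, up to a reweighting, then talk of bounded length adds no equilibrium payoff. In every other game, talk of bounded length exactly implements every strict communication equilibrium. The first class has measure zero. It contains a game with two types and two actions per player in which a mediator helps both players and no bounded conversation does, even with simultaneous messages. Thus a deadline cannot be added to the implementation theorem of Vida and Forges (2013) in general, but for strict communication equilibria it can be added in almost every game.
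\end{abstract}

\section{Introduction}

Parties who each know something that the other would like to know often deal through a go-between. Competing firms send data to a trade association and receive forecasts, and disputants speak separately to a conciliator. Such a mediator collects reports in confidence and returns private recommendations. The outcomes that it can sustain are the \emph{communication equilibria} of \citet{myerson1982} and \citet{forges1986}. A natural question is whether the parties can reach these outcomes by talking directly, helped only by a correlation device that never learns what they know.

With three or more players they can \citep{forges1990}. With two, there is an obstacle: a player can listen to the message addressed to her and withhold the one that she owes. \citet{vidaforges2013} overcome it by concealing which round of the conversation matters. They implement every communication equilibrium that is strictly individually rational. Their conversation ends with probability one, but no bound on its length is set in advance.

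Their theorem leaves open whether the length can be bounded. The question matters because decisions usually have to be made by a known date. Cutting a long conversation short does not answer it. The result is only an approximate equilibrium, and if a player gains from withholding the last message, that message cannot be used to reward the one before it. Does a deadline undo the whole conversation?

We show that the answer turns on one property of payoffs. Say that a player \emph{opposes} the other if, whatever he believes, his best responses are exactly the actions that minimize a fixed reweighting of her payoff. Call the game a \emph{rivalry} if each player opposes the other. A rivalry need not be zero-sum, and both players may gain from exchanging information. We maintain two assumptions: the game has a strict communication equilibrium, and payoffs have no ties. For players who take turns speaking, Theorem~\ref{thm:main} establishes the following.

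\begin{quote}
\textbf{Main Result.} \emph{In a rivalry, talk with a deadline adds no equilibrium payoff. In every other game, it implements every strict communication equilibrium.}
\end{quote}

The implementation is exact and uses finitely many signals and messages. Strict communication equilibria are dense among all communication equilibria, and rivalries have measure zero. Hence, in almost every game that we consider, a deadline costs the players essentially nothing.

The reason is that outside a rivalry, some player can be made to want to send the last message. That message is a rare correction to her opponent's recommendation. It is designed so that he strictly wants to receive it and she strictly prefers that he does. These two preferences may be very slight, but they are enough to hold the players to a long, gradual release of everything else that the mediator would have told them.

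\paragraph{Sharing Information:} Suppose that each player makes a separate decision that has an externality on the other. In such games, the characterization also holds when the players speak simultaneously, as they do in the model of Vida and Forges. With two actions, it reduces to checking whether two matrices are positive and of rank one.

\paragraph{Predicting a Competitor:} Suppose that two firms each want to predict the other's type and dislike being predicted. We give an example in which a mediator raises each firm's payoff from $1/2$ to $3/5$, while every bounded conversation leaves it at $1/2$. An arbitrarily small change in payoffs makes the mediated outcome attainable, although the number of rounds needed grows without bound as the change shrinks.

\paragraph{Outline of Paper:} Section~\ref{sec:model} sets up the model and Section~\ref{sec:main} states the results. Section~\ref{sec:apps} develops the applications, and Section~\ref{sec:conclusion} concludes with what remains open. Full proofs are in the appendix.

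\paragraph{Related Literature:} The closest work is \citet{vidaforges2013}, whose model and solution concept we adopt. Our proofs do not rely on their theorem. \citet{forges1985} shows that one message suffices when only one player is informed and only the other acts. \citet{aumannhart2003} study long conversations without a correlation device.

Withholding a final message is also the problem of \emph{fairness} in cryptography \citep{cleve1986}. \citet{halpernteague2004} and \citet{kolnaor2008} prove impossibility results for bounded protocols in games of sharing a secret. \citet{ghkl2011} show that fair computation of some functions requires a number of rounds that is superlogarithmic in the security parameter. Our negative results use backward induction as these papers do. We identify the payoffs for which that argument applies and show that, under our assumptions, there is no other obstacle.

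Our construction borrows three tools. A secret round at which decoys give way to real outputs appears in \citet{ghkl2011}, \citet{gordonkatz2012}, and \citet{vidaforges2013}. The rule that a player falls back on his latest output when the other stops is from \citet{ghkl2011}. Masked reports and authenticated messages drawn up in advance are used by \citet{vidaforges2013}; we use the table form of \citet{ishai2013}. What is new is the final correction and the way that it makes a bounded conversation an exact equilibrium. Finally, opposition is a form of best-response equivalence \citep{morrisui2004}, and rivalries resemble the strategically zero-sum games of \citet{moulinvial1978}.

\section{Model}\label{sec:model}

There are two players, 1 (she) and 2 (he). When one of them is denoted by $i$, the other is $j$. Player $i$ has a type $\theta_i\in\Theta_i$ and chooses an action $a_i\in A_i$. These sets are finite and each has at least two elements. The type profile $\theta\in\Theta:=\Theta_1\times\Theta_2$ is drawn from a prior $p$ with full support. Player $i$'s payoff is $u_i(\theta,a)$, where $a\in A:=A_1\times A_2$.

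A \emph{conversation} consists of a number of rounds $T<\infty$, a correlation device, and a message set for each player in each round. Play proceeds as follows.
\begin{enumerate}[label=(\alph*),noitemsep]
\item The device draws signals $(z_1,z_2)$ independently of $\theta$. Player $i$ observes $z_i$ and $\theta_i$.
\item In each of the $T$ rounds, the players simultaneously send each other costless messages.
\item The players choose their actions.
\end{enumerate}
Signals and messages may lie in any standard Borel spaces, and players may randomize privately. A conversation is \emph{turn-taking} if, in each round, one of the two message sets is a singleton.

An \emph{equilibrium} is a Bayes--Nash equilibrium of this game. Its \emph{outcome} is the induced map $q:\Theta\to\Delta(A)$, and its \emph{payoffs} are the expected payoffs $U_i(\theta_i)$ of all types of both players. An equilibrium \emph{without talk} is an equilibrium of a conversation with $T=0$; it may still use a device. Its payoffs remain attainable when $T>0$, because the players can ignore all messages.

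\begin{example}[Predicting a Competitor]\label{ex:guess}
Two firms have types in $\{0,1\}$. Each type is equally likely, and the two types agree with probability $2/3$. Each firm guesses the other's type, and
\[
u_i(\theta,a)=\mathbf 1\{a_i=\theta_j\}-\tfrac14\,\mathbf 1\{a_j=\theta_i\}.
\]
Without talk, each firm guesses that its competitor's type equals its own. Every type then obtains $\frac34\cdot\frac23=\frac12$.
\end{example}

\section{When Talk with a Deadline Attains Mediation}\label{sec:main}

\subsection{The Mediation Benchmark}

A mediator collects a report from each player, draws an action profile from $q(\cdot\mid\text{reports})$, and privately recommends each player's part of it. Let $U_i(\theta_i)$ be the payoff of type $\theta_i$ when both players are truthful and obedient. The map $q$ is a \emph{communication equilibrium} if, for every player $i$, type $\theta_i$, report $r_i\in\Theta_i$, and map $d:A_i\to A_i$,
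\begin{equation}\label{eq:ce}
U_i(\theta_i)\ \ge\ \sum_{\theta_j}p(\theta_j\mid\theta_i)\sum_{a}q(a\mid r_i,\theta_j)\,u_i\big(\theta,d(a_i),a_j\big).
\end{equation}
Every equilibrium outcome of a conversation is a communication equilibrium, since a mediator can simulate the conversation. We call a communication equilibrium \emph{strict} if $q(a\mid\theta)>0$ for all $a$ and $\theta$, and \eqref{eq:ce} is strict unless $r_i=\theta_i$ and $d$ is the identity.

A strict communication equilibrium comes with its own punishments. Fix any report $r_i^*$, and let $y_j(\cdot\mid\theta_j)$ be the marginal of $q(\cdot\mid r_i^*,\theta_j)$ on $A_j$. Playing a fixed action against $y_j$ is the deviation in \eqref{eq:ce} with report $r_i^*$ and a constant map $d$. Thus $y_j$ holds every type of player $i$ strictly below $U_i(\theta_i)$. In other words, $q$ is strictly individually rational.

\subsection{The Key Assumptions}

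We maintain two assumptions and then distinguish two classes of games.

\begin{assumption}\label{as:strict}
The game has a strict communication equilibrium.
\end{assumption}

This condition is open in payoffs. Under it, every communication equilibrium is a limit of strict ones, because mixing it with a strict one makes it strict. The assumption has content: for instance, it excludes dominated actions.

\begin{assumption}\label{as:ties}
Payoffs have no ties: if $a$ and $a'$ differ in exactly one player's action, then $u_i(\theta,a)\ne u_i(\theta,a')$ for both players $i$ and all $\theta$.
\end{assumption}

To define the two classes, let $\mu$ be a nonnegative measure on $\Theta_i\times A_i$, interpreted as player $j$'s unnormalized belief. The best responses of type $\theta_j$ are
\[
\BR_j(\theta_j,\mu):=\argmax_{a_j}\sum_{\theta_i,a_i}\mu(\theta_i,a_i)\,u_j(\theta,a).
\]

\begin{definition}\label{def:oppose}
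Player $j$ \emph{opposes} player $i$ if there are weights $\beta_i:\Theta_i\times A_i\to(0,\infty)$ such that, for all $\theta_j$ and $\mu$,
\begin{equation}\label{eq:oppose}
\BR_j(\theta_j,\mu)=\argmin_{a_j}\sum_{\theta_i,a_i}\mu(\theta_i,a_i)\,\beta_i(\theta_i,a_i)\,u_i(\theta,a).
\end{equation}
The game is a \emph{rivalry} if each player opposes the other.
\end{definition}

A player who opposes the other has no threat left to make: by pursuing his own interest, he already does his worst. Opposition fails if, at even one pair $(\theta,a_i)$, player $j$'s favorite action is not the worst one for player $i$. It also requires that the same weights serve for every type of player $j$.

In Example~\ref{ex:guess}, each firm's guess is best for itself exactly when it is worst for its competitor. The game is therefore a rivalry with weights equal to $1$. Assumption~\ref{as:ties} clearly holds, and Section~\ref{sec:guess} verifies Assumption~\ref{as:strict}.

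\subsection{Main Result}

\begin{theorem}\label{thm:main}
Suppose that Assumptions~\ref{as:strict} and~\ref{as:ties} hold.
\begin{enumerate}[label=(\alph*)]
\item If the game is not a rivalry, then every strict communication equilibrium is an equilibrium outcome of a turn-taking conversation with finitely many signals and messages.
\item If the game is a rivalry, then every equilibrium of every turn-taking conversation has the same payoffs as some equilibrium without talk.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} determines, up to closure, the payoffs that turn-taking talk can reach under a deadline. They are either those of a mediator or those of no talk at all. The second case is exceptional.

\begin{corollary}\label{cor:generic}
Fix the types, actions, and prior. Outside a closed set of payoff functions with Lebesgue measure zero, every strict communication equilibrium is an equilibrium outcome of a turn-taking conversation with finitely many signals and messages.
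\end{corollary}

The number of rounds may depend on the game and the outcome. Proposition~\ref{prop:perturb} shows that it cannot be bounded in terms of the numbers of types and actions.

\subsection{Proof Sketch}\label{sec:sketch}

For part (b), consider the last speaker. She already knows her own action, and she can replace her message with a fixed one. If the message helped her opponent, then by opposition it would hurt her at some type and action, and there she would withhold it. So the last round can be deleted without changing payoffs, and we repeat the argument.

For part (a), label the players so that player 2 does not oppose player 1, and fix a strict communication equilibrium $q$. We build the conversation from its end, in four steps. Write $\omega=(\theta_1,a_1)$, and write $u_i(\omega,\theta_2,a)$ for player $i$'s payoff when player 2 has type $\theta_2$ and takes action $a\in A_2$.

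The first step finds corrections that both players welcome.

\begin{lemma}\label{lem:threat}
There are strictly positive measures $m_{\theta_2,b,a}$ on $\Theta_1\times A_1$, one for each $\theta_2$ and each ordered pair of distinct actions $b,a\in A_2$, such that
\begin{enumerate}[label=(\roman*)]
\item $\BR_2(\theta_2,m_{\theta_2,b,a})=\{a\}$, and
\item $\displaystyle\sum_{\theta_2}\sum_{b\ne a}m_{\theta_2,b,a}(\omega)\big[u_1(\omega,\theta_2,a)-u_1(\omega,\theta_2,b)\big]>0$ for every $\omega$.
\end{enumerate}
\end{lemma}

Think of $m_{\theta_2,b,a}$ as player 2's belief on hearing ``play $a$ rather than $b$.'' Part (i) says that he wants to follow the correction. Part (ii) says that player 1 benefits from the corrections on average, whatever her type and action. If no such measures existed, a separating hyperplane would supply the weights in Definition~\ref{def:oppose}.

The second step places these corrections inside $q$. In the \emph{closing game}, a mediator takes reports $r$ and draws $(a_1,b,a_2)\in A_1\times A_2\times A_2$ from a distribution $Q(\cdot\mid r)$. It shows the provisional recommendation $s_1:=a_1$ to player 1 and $s_2:=b$ to player 2. We consider one player $i$ facing a truthful opponent. After seeing $s_i$, player $i$ may \emph{quit}. In that case player $i$ acts with no further information and the opponent plays $s_j$. Otherwise player $i$ sees $a_i$ before acting and the opponent plays $a_j$.

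Say that a game with a quitting option \emph{deters quitting at rate $\kappa$} if every strategy of every type $\theta_i$ of either player, including every misreport, yields at most
\[
U_i(\theta_i)-\kappa\Pr(\quit).
\]
Here $U_i(\theta_i)$ is the payoff under $q$.

\begin{lemma}\label{lem:closing}
There are $\kappa>0$ and $Q$, with marginal $q$ on $(a_1,a_2)$, such that the closing game deters quitting at rate $\kappa$.
\end{lemma}

The closing game still hands $s_1$ and $s_2$ to the players at the same instant. The third step releases them gradually. In the \emph{relay game} with parameters $H\in\mathbb N$ and $\nu\in(0,1)$, the mediator takes reports $r$ and makes the following independent draws: a triple $(a_1,b,a_2)$ from $Q(\cdot\mid r)$, a \emph{decoy} $f_i$ from $y_i(\cdot\mid r_i)$ for each player, and a time $\tau$ uniform on $\{1,\dots,H\}$. For $t\le H$, it sets
\[
x_i^t=\begin{cases}f_i&\text{if }t<\tau,\\ s_i&\text{if }t\ge\tau,\end{cases}
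\]
except that each $x_i^t$ is independently replaced, with probability $\nu$, by \emph{noise} that is uniform on $A_i$. Finally, it sets $x_i^{H+1}=a_i$. It delivers the recommendations in the order
\[
x_1^1,\ x_2^1,\ x_1^2,\ x_2^2,\ \dots,\ x_1^{H+1},\ x_2^{H+1}.
\]
Player $i$ may quit before any delivery to player $j$, which stops all deliveries. The opponent plays the last recommendation that he or she has received, or $f_j$ if there is none.

\begin{lemma}\label{lem:relay}
For suitable $\nu$ and $H$, the relay game deters quitting at a positive rate.
\end{lemma}

A player who quits before $\tau$ meets the punishment $y_j$. A player who quits after both have reached $\tau$ faces the closing game. Quitting can pay only at the one moment in between, and no history makes that moment likely. Noise ensures that a changed recommendation does not reveal the switch. Moreover, an unchanged recommendation near the deadline does not reveal that the switch is about to come, because it may have happened long ago with the decoy equal to the real recommendation. This is why no infinite horizon is needed.

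The last step removes the mediator.

\begin{lemma}\label{lem:device}
If the relay game deters quitting at a positive rate, then $q$ is an equilibrium outcome of a turn-taking conversation with $2H+4$ rounds and finitely many signals and messages.
\end{lemma}

\subsection{Simultaneous Messages}

Theorem~\ref{thm:main}(a) and Corollary~\ref{cor:generic} remain true if simultaneous messages are allowed, since they need not be used. Part (b) requires more care. With simultaneous messages, a player must decide whether to withhold before learning her final action, so she cannot condition that decision on her action. The conclusion survives if the weights do not condition on it either.

\begin{theorem}\label{thm:simul}
Suppose that the game is a rivalry with weights $\beta_i$ that depend only on $\theta_i$. Then every equilibrium of every conversation has the same payoffs as some equilibrium without talk.
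\end{theorem}

\section{Applications}\label{sec:apps}

\subsection{Sharing Information}

Call payoffs \emph{separable} if $u_i(\theta,a)=g_i(\theta,a_i)+h_i(\theta,a_j)$ for both players. Each player then solves a decision problem $g_i$ and bears an externality $h_i$ from the other's decision. When $A_1=A_2=\{0,1\}$, define
\[
\Lambda_i(\theta_1,\theta_2):=-\frac{h_i(\theta,1)-h_i(\theta,0)}{g_j(\theta,1)-g_j(\theta,0)}.
\]
This is player $i$'s loss per unit of player $j$'s gain from a better decision in state $\theta$.

\begin{proposition}\label{prop:separable}
Suppose that payoffs are separable and Assumptions~\ref{as:strict} and~\ref{as:ties} hold. Then Theorem~\ref{thm:main}(b) holds for all conversations, whether or not they are turn-taking. If each player has two actions, the game is a rivalry if and only if each of the matrices $\Lambda_1$ and $\Lambda_2$ has strictly positive entries and rank one.
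\end{proposition}

Thus a conflict of interest in every state is not enough for a deadline to matter. The intensity of the conflict must also factor into a term for each player's type.

\subsection{Predicting a Competitor}\label{sec:guess}

Return to Example~\ref{ex:guess}, and consider the following outcome $q^*$. Independently for each firm, the mediator recommends the guess $1-r_i$ with probability $1/2$ if the reports differ and with probability $1/20$ if they agree. Otherwise it recommends $r_i$.

A truthful and obedient firm guesses correctly with probability $\frac23\cdot\frac{19}{20}+\frac13\cdot\frac12=\frac45$, so each type obtains $3/5$. Disobeying the recommendation $1-r_i$ costs $\frac16-\frac1{30}=\frac2{15}$, and disobeying $r_i$ costs $\frac{19}{30}-\frac16=\frac7{15}$.

Now consider a firm that lies. Each recommendation occurs jointly with equal types with probability $1/3$, and jointly with unequal types with probability at most $19/60$. The firm therefore does best to guess its own type, and it is right with probability $2/3$. Its competitor is right with probability $\frac23\cdot\frac12+\frac13\cdot\frac1{20}=\frac7{20}$. Lying thus yields at most
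\[
\frac23-\frac14\cdot\frac7{20}=\frac35-\frac1{48}.
\]
So $q^*$ is a strict communication equilibrium in which every deviation loses at least $1/48$.

By Theorem~\ref{thm:simul}, every equilibrium of every conversation nevertheless gives each type $1/2$. Hence \emph{a strictly individually rational communication equilibrium need not be implementable by correlated talk of any bounded length, and its payoffs need not even be approximated by such equilibria}. The next result quantifies the failure. An $\e$-equilibrium is a strategy profile from which no player can gain more than $\e$ ex ante.

\begin{proposition}\label{prop:rate}
In Example~\ref{ex:guess}, the firms' ex ante payoffs in any $\e$-equilibrium of any $T$-round conversation sum to at most $1+2\e(4^T-1)$.
\end{proposition}

Now perturb the game. Let firm 1's loss from being predicted be $\frac14+\delta$ when the types differ, and keep it at $\frac14$ when they agree.

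\begin{proposition}\label{prop:perturb}
If $0<\delta<1/48$, then $q^*$ is an equilibrium outcome of some conversation in the perturbed game. Every such conversation has at least $\log_4\frac{1}{10\delta}$ rounds.
\end{proposition}

The final correction has a simple meaning here. It occasionally tells firm 2, at a belief where it is nearly indifferent, to change its guess from ``our types differ'' to ``our types agree.'' This barely changes how often firm 1 is predicted, but it moves the correct predictions to the states in which they cost firm 1 less. That gain, of order $\delta$, supports the entire exchange.

\section{Conclusion}\label{sec:conclusion}

A known last round need not prevent two players from exchanging information. Under our assumptions, players who take turns can do without a mediator as soon as one of them has interests that are not exactly opposed to the other's. When both are exactly opposed, a deadline removes all of the value of talk.

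Three questions remain. First, Assumption~\ref{as:strict} is stronger than the individual rationality condition of \citet{vidaforges2013}, and we have not classified games that violate it or that have ties. Second, with simultaneous messages, we have not classified rivalries whose weights must depend on actions; these lie in the null set of Corollary~\ref{cor:generic}. Third, our solution concept is Nash equilibrium, so the response to a withheld message is not required to be sequentially rational.

\appendix
\section*{Appendix}

Appendix~\ref{app:positive} proves Theorem~\ref{thm:main}(a), Appendix~\ref{app:negative} proves Theorem~\ref{thm:main}(b) and Theorem~\ref{thm:simul}, and Appendix~\ref{app:rest} proves the remaining results.

\section{Proof of Theorem~\ref{thm:main}(a)}\label{app:positive}

The result follows from Lemmas~\ref{lem:threat}--\ref{lem:device}. As in Section~\ref{sec:sketch}, player 2 does not oppose player 1, and $q$ is a strict communication equilibrium. Positive affine transformations of payoffs change nothing, so we assume that payoffs lie in $[0,1]$. Let $\sigma\in(0,1]$ be the smallest slack among the strict inequalities in \eqref{eq:ce}.

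For $a\in A_2$, let $m^\circ_{\theta_2,a}(\theta_1,a_1):=p(\theta)\,q(a_1,a\mid\theta)$. Because $q$ is strict, this measure is strictly positive and
\begin{equation}\label{eq:base}
\BR_2(\theta_2,m^\circ_{\theta_2,a})=\{a\}.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:threat}}

Consider all families of nonnegative measures $(m_{\theta_2,b,a})$ such that $a\in\BR_2(\theta_2,m_{\theta_2,b,a})$ for every index. Let $C\subseteq\R^{\Theta_1\times A_1}$ be the set of vectors that these families generate on the left side of (ii). It is a convex cone containing $0$.

Suppose that $C$ contains a strictly positive vector. Take a family that generates it, and add a small positive multiple of $m^\circ_{\theta_2,a}$ to each $m_{\theta_2,b,a}$. The new measures are strictly positive, (i) holds by \eqref{eq:base}, and (ii) holds by continuity. It therefore suffices to show that if $C$ contains no strictly positive vector, then player 2 opposes player 1.

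\medskip\noindent\textbf{Step 1:} We find nonnegative weights for which one inclusion in \eqref{eq:oppose} holds.

Separating $C$ from the open positive orthant gives $\beta\ge0$ with $\beta\ne0$ and $\beta\cdot v\le0$ for all $v\in C$. Let $W(\theta_2,\mu)$ be the set of minimizers on the right side of \eqref{eq:oppose} with these weights. Using families with only one nonzero measure shows that $\BR_2(\theta_2,\mu)\subseteq W(\theta_2,\mu)$ for all $\theta_2$ and $\mu$.

\medskip\noindent\textbf{Step 2:} The reverse inclusion holds.

Suppose that $b\in W(\theta_2,\mu)$ and $b\notin\BR_2(\theta_2,\mu)$. By \eqref{eq:base}, there is a bounded open set $O$ of positive measures, containing $m^\circ_{\theta_2,b}$, on which $b$ is the unique best response. By Step 1, $b$ is a minimizer throughout $O$. By linearity, it is then a minimizer throughout $\mu+tO$ for every $t>0$.

For small $t$, the action $b$ is not a best response anywhere in the open set $\mu+tO$. At each $\mu'$ in this set, some $a\ne b$ is a best response and hence also a minimizer. Therefore
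\[
\sum_\omega\mu'(\omega)\beta(\omega)\big[u_1(\omega,\theta_2,a)-u_1(\omega,\theta_2,b)\big]=0.
\]
For each $a\neq b$, this is a nontrivial linear equation in $\mu'$, by Assumption~\ref{as:ties} and $\beta\ne0$. Finitely many hyperplanes cannot cover a nonempty open set, so we have a contradiction.

\medskip\noindent\textbf{Step 3:} The weights are strictly positive.

If $\beta(\omega)=0$, then every action is a minimizer at the point mass on $\omega$. By Step 2, every action is then a best response to that point mass, contrary to Assumption~\ref{as:ties}. Thus player 2 opposes player 1. \qed

\subsection{Proof of Lemma~\ref{lem:closing}}

For $\eta>0$, define
\begin{align*}
Q(a_1,b,a_2\mid\theta)&:=\eta\,m_{\theta_2,b,a_2}(\theta_1,a_1)/p(\theta)\qquad\text{for }b\ne a_2,\\
Q(a_1,a_2,a_2\mid\theta)&:=q(a_1,a_2\mid\theta)-\sum_{b\ne a_2}Q(a_1,b,a_2\mid\theta).
\end{align*}
The marginal on $(a_1,a_2)$ is $q$. Take $\eta$ small enough that $Q$ is strictly positive and that $b\ne a_2$ has probability at most $\sigma/2$ at every report profile. We shrink $\eta$ further below. It suffices to consider pure strategies.

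\medskip\noindent\textbf{Step 1:} A player who misreports obtains at most $U_i(\theta_i)-\sigma/2$.

On the event $b=a_2$, we have $s_i=a_i$ and $s_j=a_j$. On that event, the opponent plays $a_j$ whether or not player $i$ quits, and player $i$'s action equals $d(a_i)$ for some map $d$. The payoff therefore exceeds the right side of \eqref{eq:ce} by at most $\sigma/2$. That right side is at most $U_i(\theta_i)-\sigma$.

\medskip\noindent\textbf{Step 2:} A truthful player 1 strictly loses from quitting at every $(\theta_1,a_1)$.

Conditional on $\omega=(\theta_1,a_1)$, the action $a_1$ is her unique best response to $a_2$, because $q$ is strict. For small $\eta$, it is also her best response to $b$. Quitting thus lowers her conditional payoff by at least
\[
\frac{\eta}{\Pr(\omega)}\sum_{\theta_2}\sum_{b\ne a}m_{\theta_2,b,a}(\omega)\big[u_1(\omega,\theta_2,a)-u_1(\omega,\theta_2,b)\big],
\]
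which is positive by Lemma~\ref{lem:threat}(ii).

\medskip\noindent\textbf{Step 3:} A truthful player 2 strictly loses from quitting at every $(\theta_2,b)$.

Conditional on $(\theta_2,b,a_2)$, the action $a_2$ is his unique best response. For $b\ne a_2$ this is Lemma~\ref{lem:threat}(i), and for $b=a_2$ it follows from \eqref{eq:base} when $\eta$ is small. If he quits, player 1 still plays $a_1$, but he must act without seeing $a_2$. Every value of $a_2$ has positive probability given $(\theta_2,b)$, and there are at least two values. Any single action is therefore strictly worse than following $a_2$.

\medskip
Steps 2 and 3 also show that a truthful player who does not quit does best to obey. Let $\kappa$ be the minimum of $\sigma/2$ and the finitely many conditional losses in those steps. Then the closing game deters quitting at rate $\kappa$. \qed

\subsection{Proof of Lemma~\ref{lem:relay}}

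Take $Q$ and $\kappa\le\sigma/2$ from the preceding proof. Let $\pi:=\min_{a,\theta}q(a\mid\theta)>0$, and choose
\[
\nu=\frac\kappa4,\qquad H\ge\frac{4|A_1|}{\kappa\nu\pi}.
\]
Fix a player $i$, a type $\theta_i$, and a pure strategy. All probabilities below are conditional on $\theta_i$.

Suppose that player $i$ quits after receiving $t$ recommendations. If $i=1$, then $1\le t\le H+1$ and the opponent has received $t-1$. If $i=2$, then $0\le t\le H$ and the opponent has received $t$. Call the quit \emph{early} if $t<\tau$, \emph{critical} if $i=1$ and $t=\tau$, and \emph{late} otherwise. Apart from noise, the opponent plays $f_j$ after an early quit and $s_j$ after a late one.

\medskip\noindent\textbf{Step 1:} We compare the payoff with an ideal payoff.

Define the \emph{ideal payoff} by letting the opponent play $f_j$ after an early quit, $s_j$ after a critical or late quit, and $a_j$ if there is no quit. The opponent's actual action differs from this only if the quit is critical, or if there is a quit and the opponent's last recommendation was noise. The opponent's noise is independent of everything that player $i$ sees. Hence
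\begin{equation}\label{eq:ideal}
\text{payoff}\ \le\ \text{ideal payoff}+\nu\Pr(\quit)+\Pr(\text{critical}).
\end{equation}

\medskip\noindent\textbf{Step 2:} The ideal payoff is at most $U_i(\theta_i)-\kappa\Pr(\quit)$.

Let $\xi$ consist of $\tau$, $f_i$, and the times and values of player $i$'s noise. It is independent of $(\theta_j,f_j,a_1,b,a_2)$, and it determines player $i$'s recommendations before time $\tau$. Condition on $\xi$.

If $\xi$ leads to an early quit, then player $i$ takes a fixed action against $y_j$. This yields at most $U_i(\theta_i)-\sigma\le U_i(\theta_i)-\kappa$.

Otherwise, everything that player $i$ sees before a quitting opportunity is a function of $s_i$. This includes $x_1^{H+1}=s_1$ when $i=1$. So the decision to quit and the action after quitting are functions of $s_i$, and the action without quitting is a function of $(s_i,a_i)$. This is a strategy in the closing game, and its payoff there is the ideal payoff. By Lemma~\ref{lem:closing}, that payoff is at most $U_i(\theta_i)-\kappa\Pr(\quit\mid\xi)$. Averaging over $\xi$ proves the claim.

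\medskip\noindent\textbf{Step 3:} We show that $\Pr(\text{critical})\le\frac\kappa4\Pr(\quit)$.

Only $i=1$ is relevant. Let $k(x\mid f):=(1-\nu)\mathbf 1\{x=f\}+\nu/|A_1|$. For a history $h=(x^1,\dots,x^t)$ of player 1's recommendations with $1\le t\le H$, define
\[
G(h):=\sum_{f\in A_1}y_1(f\mid r_1)\prod_{u<t}k(x^u\mid f).
\]
If $\tau=t$, the first $t-1$ recommendations are noisy copies of the decoy. Thus
\[
\Pr(h,\ \tau=t)\le G(h)/H.
\]
On the event $s_1=f_1$, all $t$ recommendations are noisy copies of the decoy, whatever the value of $\tau$. Since $s_1$ is independent of $f_1$ and takes each value with probability at least $\pi$,
\[
\Pr(h)\ \ge\ \sum_f y_1(f\mid r_1)\Pr(s_1=f)\prod_{u\le t}k(x^u\mid f)\ \ge\ \frac{\pi\nu}{|A_1|}\,G(h).
\]
By the choice of $H$, it follows that $\Pr(h,\ \tau=t)\le\frac\kappa4\Pr(h)$. Summing over the histories at which player 1 quits proves the claim; a quit at $t=H+1$ is never critical.

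\medskip
Substituting Steps 2 and 3 into \eqref{eq:ideal} shows that the relay game deters quitting at rate $\kappa/2$. \qed

\subsection{Proof of Lemma~\ref{lem:device}}

Let $\rho>0$ be the rate at which the relay game deters quitting, and fix an integer $K\ge1/\rho$. Identify each $\Theta_i$ and each $A_i$ with a cyclic group.

\medskip\noindent\textbf{Step 1:} We define the device.

The device draws independent uniform \emph{keys} $k_i\in\Theta_i$. For every $e\in\Theta$, it independently draws a full sequence of recommendations $(x_i^t(e))_{i,t}$, as the relay mediator would after the reports $(e_1-k_1,e_2-k_2)$. For every $(e,i,t)$, it also draws an independent uniform \emph{pad} $w_i^t(e)\in A_i$ and an independent uniform \emph{table} $\ell_i^t(e):A_i\to\{1,\dots,K\}$. Let $c=x_i^t(e)+w_i^t(e)$. The \emph{authentic message} for $(e,i,t)$ is the pair $\big(c,\ell_i^t(e)(c)\big)$.

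The signal $z_i$ consists of the key $k_i$, the pads and tables for player $i$'s recommendations, and the authentic messages for player $j$'s recommendations.

\medskip\noindent\textbf{Step 2:} We define the conversation and strategies.

First player 2 and then player 1 announces an element of his or her own type set; the prescribed announcement is $e_i=\theta_i+k_i$. The players then carry out the $2(H+1)$ deliveries for the announced $e$. A delivery to player $i$ is made by player $j$, whose message set is $A_i\times\{1,\dots,K\}$ and who is to send the authentic message.

The recipient \emph{accepts} a pair $(c,l)$ if $l$ is the entry of the table at $c$, and then subtracts the pad to obtain the recommendation. After rejecting a message, a player ignores all later messages and sends a fixed message from then on. Each player finally takes the last accepted recommendation, or a fresh draw from $y_i(\cdot\mid\theta_i)$ if there is none. These strategies have outcome $q$.

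\medskip\noindent\textbf{Step 3:} No deviation is profitable.

Fix a type $\theta_i$ and a pure deviation. Because the opponent's pads and tables are uniform, the part of $z_i$ other than $k_i$ is independent of the types, keys, and recommendations. The opponent's announcement $e_j$ is uniform and independent of $(\theta,z_i)$. Condition on $(z_i,e_j)$. This leaves the distribution of $\theta_j$ unchanged and fixes the announcement $e_i$. Given $\theta_j$, the recommendations for $e$ are then distributed as in the relay game with reports $e_i-k_i$ and $\theta_j$. Each authentic message that player $i$ receives reveals the corresponding recommendation and nothing else.

Suppose for the moment that the opponent rejects every message that is not authentic, and treat player $i$'s first such message as quitting. The deviation is then a strategy in the relay game with the same payoff. (If the opponent has accepted nothing, a fresh draw from $y_j$ has the same effect as $f_j$, which has influenced nothing that player $i$ has seen.) This payoff is at most $U_i(\theta_i)-\rho\Pr(\quit)$.

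Actual play differs only if that first inauthentic message is accepted. If its first component is authentic, its second is wrong and it is rejected. Otherwise, acceptance requires guessing a table entry that is uniform and independent of play so far, which succeeds with probability $1/K$. The deviation therefore yields at most $U_i(\theta_i)-(\rho-1/K)\Pr(\quit)\le U_i(\theta_i)$. \qed

\section{Proofs of Theorem~\ref{thm:main}(b) and Theorem~\ref{thm:simul}}\label{app:negative}

Fix an equilibrium of a conversation with $T\ge1$ rounds and payoffs $U_i(\theta_i)$. In each case we construct an equilibrium of the first $T-1$ rounds with the same payoffs. Both results then follow by induction.

We include each player's private randomization in $z_i$, so that strategies are pure. Let $a_i$ be player $i$'s equilibrium action, viewed as a random variable. Let $\mathcal F_i^t$ be the $\sigma$-field generated by $\theta_i$, $z_i$, and the opponent's first $t$ messages on the equilibrium path. We suppress $\theta$ in payoffs.

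Say that an $\mathcal F_i^T$-measurable action is a \emph{best reply} to a random action $\alpha_j$ if it almost surely belongs to $\BR_i(\theta_i,\mu)$, where $\mu$ is the conditional law of $(\theta_j,\alpha_j)$ given $\mathcal F_i^T$. In equilibrium, $a_i$ is a best reply to $a_j$.

Fix a last-round message for each player, and call sending it \emph{withholding}. Let $b_i$ be the action that player $i$'s strategy prescribes when the opponent withholds. On the equilibrium path of the first $T-1$ rounds, $b_i$ is $\mathcal F_i^{T-1}$-measurable.

\subsection{Proof of Theorem~\ref{thm:main}(b)}

Label the players so that player 2 is silent in round $T$. Then $a_1$ is $\mathcal F_1^{T-1}$-measurable. For any $\omega\in\Theta_1\times A_1$, player 1 can withhold exactly when $(\theta_1,a_1)=\omega$ and still play $a_1$. Hence
\[
X(\omega):=\E\Big[\mathbf 1\{(\theta_1,a_1)=\omega\}\big(u_1(a_1,a_2)-u_1(a_1,b_2)\big)\Big]\ge0.
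\]
On the other hand, $a_2$ is a best reply to $a_1$ and player 2 opposes player 1. Thus, almost surely,
\begin{equation}\label{eq:cond}
\E\Big[\beta_1(\theta_1,a_1)\big(u_1(a_1,a_2)-u_1(a_1,b_2)\big)\,\Big|\,\mathcal F_2^T\Big]\le0.
\end{equation}
The expectation of the left side is $\sum_\omega\beta_1(\omega)X(\omega)\ge0$. So $X(\omega)=0$ for every $\omega$, and \eqref{eq:cond} is almost surely an equality.

The first conclusion shows that $(a_1,b_2)$ gives each type of player 1 her equilibrium payoff. The second, together with \eqref{eq:oppose}, shows that $b_2$ is a best reply to $a_1$. So $(a_1,b_2)$ also gives each type of player 2 his equilibrium payoff.

Now delete round $T$ and keep the message strategies for the earlier rounds. After every history, let player 1 act as she would have after sending her prescribed last message, and let player 2 act as if she had withheld. This profile has payoffs $U_i(\theta_i)$. Any deviation from it was available, with the same payoff, in the original conversation: player 1 could have followed it by withholding, and player 2 could have ignored the last message. Hence the profile is an equilibrium. \qed

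\subsection{Proof of Theorem~\ref{thm:simul}}

A player who withholds still receives the opponent's last message. Therefore, for all $\mathcal F_1^T$-measurable $\alpha_1$ and $\mathcal F_2^T$-measurable $\alpha_2$,
\begin{equation}\label{eq:withhold}
\E[u_1(\alpha_1,b_2)\mid\theta_1]\le U_1(\theta_1),\qquad
\E[u_2(b_1,\alpha_2)\mid\theta_2]\le U_2(\theta_2).
\end{equation}
Define $V_i(\alpha_1,\alpha_2):=\E[\beta_i(\theta_i)u_i(\alpha_1,\alpha_2)]$ and $v_i:=V_i(a_1,a_2)$.

Since $a_2$ is a best reply to $a_1$, opposition gives $V_1(a_1,b_2)\ge v_1$. By \eqref{eq:withhold}, $V_1(\alpha_1,b_2)\le v_1$ for every $\alpha_1$. So $V_1(a_1,b_2)=v_1$. It follows that $a_1$ is a best reply to $b_2$ and, by \eqref{eq:oppose}, that $b_2$ is a best reply to $a_1$. Symmetrically, $a_2$ is a best reply to $b_1$, and $b_1$ is a best reply to $a_2$.

The last two facts give
\[
V_1(b_1,b_2)\ \ge\ V_1(b_1,a_2)\ =\ v_1.
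\]
The inequality uses opposition, and the equality holds because $a_1$ and $b_1$ are both best replies to $a_2$. By \eqref{eq:withhold}, $\E[u_1(b_1,b_2)\mid\theta_1]\le U_1(\theta_1)$ for every type. Since the weights are positive, all of these inequalities bind. The same argument applies to player 2.

Delete round $T$, keep the earlier message strategies, and let each player act after every history as if the other had withheld. This profile has payoffs $U_i(\theta_i)$. Any deviation from it could have been replicated in the original conversation by withholding in round $T$. Hence the profile is an equilibrium. \qed

\section{Proofs of the Remaining Results}\label{app:rest}

\subsection{A Preliminary Step}

\begin{lemma}\label{lem:prop}
Suppose that Assumptions~\ref{as:strict} and~\ref{as:ties} hold and that player 2 opposes player 1 with weights $\beta_1$. For every $\theta_2$, there are distinct $a,b\in A_2$ and $c(\theta_2)>0$ such that, for all $\omega$,
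\begin{equation}\label{eq:prop}
\beta_1(\omega)\big[u_1(\omega,\theta_2,a)-u_1(\omega,\theta_2,b)\big]
=-c(\theta_2)\big[u_2(\omega,\theta_2,a)-u_2(\omega,\theta_2,b)\big].
\end{equation}
\end{lemma}

\begin{proof}
Fix $\theta_2$ and $a$. The measures to which $a$ is a best response form a polyhedral cone, cut out of the nonnegative orthant by one inequality for each other action. By \eqref{eq:base}, this cone has nonempty interior and is not the whole orthant. So the inequality for some $b\ne a$ defines a facet of it.

Both $a$ and $b$ are best responses on this facet. By \eqref{eq:oppose}, both also minimize player 1's weighted payoff there. Thus the left side of \eqref{eq:prop} and the bracket on its right side, viewed as vectors indexed by $\omega$, are both orthogonal to the facet. The facet spans a hyperplane, and both vectors are nonzero by Assumption~\ref{as:ties}. They are therefore proportional. Evaluating them at $m^\circ_{\theta_2,a}$ shows that $c(\theta_2)>0$.
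\end{proof}

\subsection{Proof of Corollary~\ref{cor:generic}}

The payoff functions that violate Assumption~\ref{as:ties} lie in finitely many hyperplanes. If Assumption~\ref{as:strict} fails, there is nothing to prove. By Theorem~\ref{thm:main}(a), it remains to place the rivalries that satisfy both assumptions inside a closed null set.

Fix $\theta_2\ne\theta_2'$ and $\omega\ne\omega'$. For each of these two types, take the pair of actions given by Lemma~\ref{lem:prop}. Let $D_i(\omega,\theta_2)$ be the difference in $u_i$ across the pair for $\theta_2$. Eliminating $\beta_1$ and $c$ from \eqref{eq:prop} gives
\begin{multline*}
D_1(\omega,\theta_2)\,D_1(\omega',\theta_2')\,D_2(\omega',\theta_2)\,D_2(\omega,\theta_2')\\
=D_2(\omega,\theta_2)\,D_2(\omega',\theta_2')\,D_1(\omega',\theta_2)\,D_1(\omega,\theta_2').
\end{multline*}
The eight differences involve disjoint payoff entries, so this is a nontrivial polynomial equation. There are finitely many choices of the two pairs of actions, and the zero set of a nonzero polynomial is closed and null. \qed

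\subsection{Proof of Proposition~\ref{prop:separable}}

With separable payoffs, neither bracket in \eqref{eq:prop} depends on $a_1$, and both are nonzero. So $\beta_1$ depends only on $\theta_1$. The same holds for $\beta_2$, and Theorem~\ref{thm:simul} gives the first claim.

With two actions, \eqref{eq:prop} says that $\Lambda_1(\theta_1,\theta_2)=c(\theta_2)/\beta_1(\theta_1)$, which is a positive matrix of rank one. Conversely, every positive matrix of rank one has this form with $c$ and $\beta_1$ positive, and then \eqref{eq:prop} implies \eqref{eq:oppose}. The argument for $\Lambda_2$ is symmetric. \qed

\subsection{Proof of Proposition~\ref{prop:rate}}

Define $\mathcal F_i^t$ as in Appendix~\ref{app:negative}. Let $\gamma_i^t$ be the highest probability with which an $\mathcal F_i^t$-measurable guess equals $\theta_j$, and let $\Gamma^t:=\gamma_1^t+\gamma_2^t$. The device is independent of the types, so $\Gamma^0=4/3$. The sum $S$ of the firms' ex ante payoffs satisfies $S\le\frac34\Gamma^T$.

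Fix $t\in\{1,\dots,T\}$. Firm $i$ can follow its strategy for $t-1$ rounds and send fixed messages afterward. It still learns $\mathcal F_i^t$, while its competitor's guess is $\mathcal F_j^{t-1}$-measurable. This deviation yields at least $\gamma_i^t-\frac14\gamma_j^{t-1}$. Adding over the two firms gives
\[
\Gamma^t-\tfrac14\Gamma^{t-1}\ \le\ S+2\e\ \le\ \tfrac34\Gamma^T+2\e.
\]
With $d_t:=\Gamma^T-\Gamma^t$, this reads $d_{t-1}\le4d_t+8\e$. Since $d_T=0$, we obtain $d_0\le\frac83\e(4^T-1)$. Therefore $S\le\frac34(\Gamma^0+d_0)\le1+2\e(4^T-1)$. \qed

\subsection{Proof of Proposition~\ref{prop:perturb}}

The perturbation changes every payoff by an amount in $[-\delta,0]$, so it changes the gain from any deviation by at most $\delta$. Since $\delta<1/48$, the outcome $q^*$ remains a strict communication equilibrium. Assumption~\ref{as:ties} continues to hold. The matrix $\Lambda_1$ has diagonal entries $\frac14$ and off-diagonal entries $\frac14+\delta$, so it has rank two. By Proposition~\ref{prop:separable}, the game is not a rivalry, and Theorem~\ref{thm:main}(a) gives the first claim.

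An equilibrium of the perturbed game with outcome $q^*$ is a $\delta$-equilibrium of Example~\ref{ex:guess} in which payoffs sum to $6/5$. Proposition~\ref{prop:rate} then gives $\frac15\le2\delta\,4^T$, which is the second claim. \qed

\end{document}
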